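\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Lop}{\mathscr{L}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dAg}{\mathrm{d}_{\mathsf{Ag}}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Ker}{\mathsf{Ker}}

\begin{document}

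\title[Agmon estimate for non-accretive Schr\"odinger operators]
{A short proof of the Agmon estimate for non-accretive Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krej\v{c}i\v{r}\'{\i}k, Raymond, Royer
and Siegl on the exponential decay of generalised eigenfunctions of
non-accretive electromagnetic Schr\"odinger operators on arbitrary open sets.
An algebraic identity turns the eigenvalue equation into a uniformly elliptic
equation whose potential has positive real part at infinity, and one
integration by parts then yields the decay. Under the same hypotheses, the
factor $\frac{1-\varepsilon}{3}$ in front of the Agmon distance improves
to~$\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivation}
Let $\Omega\subset\R^d$ be open. This note concerns the Dirichlet realisation of
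\begin{equation}\label{eq.op}
  (-i\nabla+\bA)^2+V \qquad\text{in}\qquad L^2(\Omega)\,,
\end{equation}
with $\bA$ real and $V$ complex. For real~$V$, Agmon's method \cite{Agmon}
derives the decay of eigenfunctions from the positivity of $V-\lambda$ at
infinity. Krej\v{c}i\v{r}\'{\i}k, Raymond, Royer and Siegl
\cite[Thm.~2.8]{KRRS} showed that decay persists when $\Re V$ tends to
$-\infty$, provided that $\Im V$ or the magnetic field compensates for it. Their
theorem applies, for instance, to $V(x)=-x^2+ix^3$ on the line.

Two later works treat the case $\bA=0$ and $\Re V\geq0$. Semor\'adov\'a and
Siegl \cite[Thm.~2.4]{SS} adapt the argument of \cite{KRRS}. Gerhat and Siegl
\cite{GS} construct the operator in weighted spaces and compare the discrete
spectra by means of O'Connor's lemma. They allow rough coefficients, and their
decay rates are optimal in known examples. For \eqref{eq.op} in full
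generality, the only earlier proof known to us is the one in~\cite{KRRS}.

\subsection{About the main result}
The proof in \cite{KRRS} rests on a weighted coercivity inequality for $e^Wu$.
It is assembled from three estimates: a localisation formula for the real part
of the form, a bound for the imaginary part, and a lower bound for the magnetic
kinetic energy. The inequality is obtained for test functions and must then be
extended to the form domain. This requires test functions to be dense in that
domain, and multipliers with unbounded gradients to act on it. Two
observations allow us to dispense with all these steps.

\subsubsection{An equivalent elliptic equation}
Write $P=-i\nabla+\bA$. For an antisymmetric matrix $\Psi$, the expression
$\sum\Psi_{jk}P_jP_k$ looks like a second-order operator, but it is a
multiplication operator. We can therefore move the magnetic field into the
potential, at the price of a small change in the leading coefficients. After
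multiplication by a bounded function, the equation $(P^2+V-\lambda)u=0$ becomes
\[
  \sum_{j,k}M_{jk}P_jP_ku+Uu=0\,,
\]
where $M$ is bounded and uniformly elliptic. The hypotheses of \cite{KRRS} give
a pointwise lower bound on $\Re U$, which is positive at infinity. This is the
classical situation, and it suffices to multiply by $w\bar u$ and to integrate.
The operator is never conjugated by the weight.

\subsubsection{A weight cut off by a cone}
We replace the exponential weight $e^h$ by $\min\{e^h,(n-|x|)_+\}$. This one
operation makes the weight bounded and its support bounded, and the error it
creates is at most $\frac85\|u\|\|Pu\|$ for every~$n$. All coefficients are
bounded on the support, so the definition of the Dirichlet space is enough to
justify the computation. No representation theorem and no spectral theory is
used.

\subsubsection{Relation to earlier ideas}
The general scheme remains that of Agmon \cite{Agmon}; see \cite{MP} for
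magnetic operators with matrix coefficients. The multipliers $\Phi$ and $\Psi$
below are those of Almog and Helffer \cite{AH}, which are also used in
\cite{KRRS}. Extracting positivity from the commutators $[P_j,P_k]$ is an old
idea, see \cite{AHS,HM}, and the same algebra underlies the formula for the
Pauli operator. The induction along Jordan chains is taken from \cite{KRRS}.
Our contribution consists of the two observations above, and of a short
argument for domains on which the Agmon distance is unbounded on a bounded set
(Remark~\ref{rem.domain}).

\subsection{Organisation of the paper}
Section~\ref{sec.results} contains the setting and the theorem. The equivalent
equation and its energy inequality are derived in Section~\ref{sec.energy},
and the decay is deduced in Section~\ref{sec.decay}.

\section{Main result}\label{sec.results}

\subsection{Assumptions}
The setting is that of \cite{KRRS}. The set $\Omega\subset\R^d$, $d\geq1$, is
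open and non-empty, $V=V_1+iV_2\in\mathcal C^1(\overline\Omega;\C)$ and
$\bA\in\mathcal C^2(\overline\Omega;\R^d)$. We put $P_j:=-i\partial_j+A_j$ and
\[
  B_{jk}:=\partial_jA_k-\partial_kA_j=i[P_j,P_k]\,,\qquad \bB:=(B_{jk})\,,
\]
\[
  m:=\sqrt{1+|\bB|^2+|V|^2}\,,\qquad
  \Phi:=\frac{V_2}{m}\,,\qquad \Psi:=\frac{\bB}{m}\,.
\]
For vectors, matrices and their gradients, $|\cdot|$ is the Euclidean norm of
the list of all entries. In particular $|\Phi|\leq1$ and $|\Psi|\leq1$. We write
$\xi\cdot\eta:=\sum_j\xi_j\eta_j$ and $a_+:=\max\{a,0\}$, and $\|\cdot\|$ is the
norm of $L^2(\Omega)$. Integrals are over $\Omega$ unless stated otherwise.

\begin{assumption}\label{ass}
For some $\gamma_1>0$ and $\gamma_2\in\R$, we have on $\Omega$
\[
  V_1+\frac{V_2^2+\frac1{12d}|\bB|^2}{m}
  -9\big(|\nabla\Phi|^2+|\nabla\Psi|^2\big)\geq\gamma_1|V|-\gamma_2\,.
\]
\end{assumption}

\subsection{Definition of the operator}
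Let $H^1_{\bA,0}(\Omega)$ be the closure of $\mathcal C_0^\infty(\Omega)$ for
the norm $(\|u\|^2+\|Pu\|^2)^{1/2}$, and let
$\mathscr V:=\{u\in H^1_{\bA,0}(\Omega):|V|^{1/2}u\in L^2(\Omega)\}$. A function
$u\in\mathscr V$ belongs to $\Dom(\Lop)$, with $\Lop u=f\in L^2(\Omega)$, if
\[
  \int\big(Pu\cdot\overline{Pv}+Vu\bar v\big)\dx=\int f\bar v\dx
  \qquad\text{for all } v\in\mathscr V\,.
\]
All we need from this definition is that each $u\in\Dom(\Lop)$ lies in
$H^1_{\bA,0}(\Omega)$ and satisfies $(P^2+V)u=\Lop u$ in the sense of
distributions. The algebraic eigenspace of $\lambda\in\C$ is
$\bigcup_{k\geq1}\Ker(\Lop-\lambda)^k$.

\subsection{Exponential decay}
Let $V_\infty:=\liminf_{|x|\to\infty}|V(x)|$, with $V_\infty:=+\infty$ if
$\Omega$ is bounded. Given $\lambda\in\C$, we set
\[
  q:=\gamma_1|V|-\gamma_2-\Re\lambda-|\Im\lambda|\,.
\]

\begin{theorem}\label{thm.main}
Let Assumption~\ref{ass} hold and let $\lambda\in\C$ satisfy
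\begin{equation}\label{eq.lambda}
  \Re\lambda+|\Im\lambda|+\gamma_2<\gamma_1V_\infty\,.
\end{equation}
Let $h:\Omega\to\R$ be locally Lipschitz, with $|\nabla h|^2\leq q_+$ almost
everywhere. Then every $\psi$ in the algebraic eigenspace of $\lambda$ satisfies
\[
  e^{h/2}\psi\in L^2(\Omega)\qquad\text{and}\qquad
  e^{h/2}|P\psi|\in L^2(\Omega)\,.
\]
\end{theorem}

This contains \cite[Thm.~2.8]{KRRS}. There, $\lambda$ is a point of the spectrum
such that $\Re\lambda+|\Im\lambda|+\gamma_2<\gamma_1\check V_\infty$ for some
$\check V_\infty\in(0,V_\infty)$, so \eqref{eq.lambda} holds. The Agmon distance
$\dAg\geq0$ of the metric $q_+\,\mathrm dx^2$ is an admissible choice of~$h$.
Hence
\[
  e^{\frac12\dAg}\psi\in L^2(\Omega)\,,\qquad\text{and a fortiori}\qquad
  e^{\frac{1-\varepsilon}3\dAg}\psi\in L^2(\Omega)
  \quad\text{for all }\varepsilon\in(0,1)\,.
\]
The discreteness of this part of the spectrum is a separate result
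\cite[Thm.~2.6]{KRRS}, which we neither use nor reprove.

\begin{remark}\label{rem.domain}
The distance $\dAg$ has to be finite for the statement to make sense. If
$\Omega$ is disconnected, one may choose a base point in each component. Even
for connected $\Omega$, the distance measured along paths in $\Omega$ can be
unbounded on a bounded set, for example in a spiral corridor of infinite length.
The proof of \cite[Prop.~4.1]{KRRS} uses that it is bounded on bounded sets.
Theorem~\ref{thm.main} does not require this.
\end{remark}

\begin{remark}
No factor larger than $1/\sqrt2$ is possible in place of $\frac12$. Indeed, for
$\Omega=\R$, $\bA=0$ and $V(x)=ix^2$, Assumption~\ref{ass} holds with
$\gamma_1=1$, and $\dAg(x)\sim x^2/2$ at infinity. The eigenfunction
$\exp(-e^{i\pi/4}x^2/2)$ has modulus $\exp(-x^2/(2\sqrt2))$.
\end{remark}

\section{An equivalent equation and its energy inequality}\label{sec.energy}

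In this section Assumption~\ref{ass} is in force and $\lambda\in\C$ is
arbitrary. Our goal is the following inequality.

\begin{proposition}[Energy inequality]\label{prop.energy}
Let $u\in H^1_{\bA,0}(\Omega)$ and $f\in L^2(\Omega)$ satisfy
\begin{equation}\label{eq.inhom}
  (P^2+V-\lambda)u=f
\end{equation}
in the sense of distributions. Let $w:\Omega\to[0,\infty)$ be locally Lipschitz
and zero for large~$|x|$, with $w$ and $\nabla w$ bounded. Then
\begin{equation}\label{eq.energy}
  \int w\Big(\frac34|Pu|^2+q|u|^2\Big)\dx
  \leq\frac85\int|\nabla w||u||Pu|\dx+\sqrt2\int w|f||u|\dx\,.
\end{equation}
\end{proposition}

We first rewrite the equation. With $I$ the $d\times d$ identity matrix, define
\[
  M:=(1-i\Phi)I-\frac{i}{6d}\Psi\,,\qquad
  U:=(1-i\Phi)(V-\lambda)+\frac{|\bB|^2}{12d\,m}\,,
\]
and let $\Div M$ be the vector with components $\sum_j\partial_jM_{jk}$.

\begin{lemma}\label{lem.identity}
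On $H^2_{\mathrm{loc}}(\Omega)$ we have
\begin{equation}\label{eq.identity}
  (1-i\Phi)(P^2+V-\lambda)=\sum_{j,k}M_{jk}P_jP_k+U\,.
\end{equation}
Moreover, at every point of $\Omega$ and for all $\xi\in\C^d$,
\begin{equation}\label{eq.bounds}
  \Re(M\xi\cdot\bar\xi)\geq\frac56|\xi|^2\,,\qquad
  |M\xi|\leq\frac85|\xi|\,,\qquad
  \Re U\geq q+3|\Div M|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Psi$ is antisymmetric,
\[
  i\sum_{j,k}\Psi_{jk}P_jP_k=\frac12\sum_{j,k}\Psi_{jk}\,i[P_j,P_k]
  =\frac{|\bB|^2}{2m}\,,
\]
and \eqref{eq.identity} follows. The first two bounds come from $|\Phi|\leq1$,
$|\Psi\xi|\leq|\xi|$ and $\sqrt2+\frac16<\frac85$. For the third,
Assumption~\ref{ass} gives
\[
  \Re U=V_1+\frac{V_2^2+\frac1{12d}|\bB|^2}{m}-\Re\lambda-\Phi\Im\lambda
  \geq q+9\big(|\nabla\Phi|^2+|\nabla\Psi|^2\big)\,,
\]
while
$|\Div M|\leq|\nabla\Phi|+\frac{\sqrt d}{6d}|\nabla\Psi|
\leq\sqrt2\,(|\nabla\Phi|^2+|\nabla\Psi|^2)^{1/2}$.
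\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.energy}]
We have $u\in H^1_{\mathrm{loc}}(\Omega)$, so \eqref{eq.inhom} gives
$\Delta u\in L^2_{\mathrm{loc}}(\Omega)$ and hence
$u\in H^2_{\mathrm{loc}}(\Omega)$. Apply \eqref{eq.identity} to $u$, multiply by
$w\bar\varphi$ with $\varphi\in\mathcal C_0^\infty(\Omega)$, and integrate $P_j$
by parts:
\begin{multline*}
  \int w\big(MPu\cdot\overline{P\varphi}+Uu\bar\varphi\big)\dx
  +i\int\big(w\Div M\cdot Pu+\nabla w\cdot MPu\big)\bar\varphi\dx\\
  =\int w(1-i\Phi)f\bar\varphi\dx\,.
\end{multline*}
The coefficients $M$, $\Div M$ and $U$ are bounded on bounded subsets of
$\Omega$, and $w$ vanishes for large $|x|$. We may thus let $\varphi\to u$ in
$H^1_{\bA,0}(\Omega)$. Taking real parts and using \eqref{eq.bounds}, we find
\begin{multline*}
  \int w\Big(\frac56|Pu|^2+\big(q+3|\Div M|^2\big)|u|^2\Big)\dx\\
  \leq\int\Big(w|\Div M|+\frac85|\nabla w|\Big)|u||Pu|\dx
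  +\sqrt2\int w|f||u|\dx\,.
\end{multline*}
Since $|\Div M||u||Pu|\leq\frac1{12}|Pu|^2+3|\Div M|^2|u|^2$, this
proves~\eqref{eq.energy}.
\end{proof}

\section{Decay of generalised eigenfunctions}\label{sec.decay}

We now work under the hypotheses of Theorem~\ref{thm.main}. The theorem will
follow by iterating the next statement.

\begin{proposition}\label{prop.decay}
Let $u\in H^1_{\bA,0}(\Omega)$ and $f\in L^2(\Omega)$ satisfy \eqref{eq.inhom}.
If $e^{h/2}f\in L^2(\Omega)$, then
\[
  \int e^h\big(|Pu|^2+(1+q_+)|u|^2\big)\dx<\infty\,.
\]
\end{proposition}

\begin{proof}
For $n\geq1$, let
\[
  w_n:=\min\{e^h,(n-|x|)_+\}\,,\qquad
  I_n:=\int w_n\big(|Pu|^2+(1+q_+)|u|^2\big)\dx\,.
\]
Almost everywhere, either $w_n=e^h$ and $\nabla w_n=e^h\nabla h$, or
$|\nabla w_n|\leq1$. Hence
\begin{equation}\label{eq.gradw}
  |\nabla w_n|\leq\sqrt{q_+}\,w_n+1\,.
\end{equation}
As $q$ is bounded on bounded sets, $I_n$ is finite and
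Proposition~\ref{prop.energy} applies to~$w_n$. Since $w_n$ increases to $e^h$,
monotone convergence reduces our task to showing that $(I_n)$ is bounded.

Insert \eqref{eq.gradw} into \eqref{eq.energy} and use
$\frac85\sqrt{q_+}|u||Pu|\leq\frac23|Pu|^2+\frac{24}{25}q_+|u|^2$. This gives
\[
  \int w_n\Big(\frac1{12}|Pu|^2+\Big(q-\frac{24}{25}q_+\Big)|u|^2\Big)\dx
  \leq\frac85\|u\|\|Pu\|+\sqrt2\,\|e^{h/2}f\|\,I_n^{1/2}\,.
\]
By \eqref{eq.lambda}, $q$ has a positive lower bound outside some set
$K=\Omega\cap\{|x|<R\}$. Thus $q-\frac{24}{25}q_+\geq c(1+q_+)$ on
$\Omega\setminus K$ for some $c>0$, and $q$ is bounded on~$K$. Consequently,
with $C$ independent of~$n$,
\begin{equation}\label{eq.In}
  I_n\leq C\Big(1+I_n^{1/2}+\int_Kw_n|u|^2\dx\Big)\,.
\end{equation}
If $h$ is bounded above on $K$, the last integral is at most
$e^{\sup_Kh}\|u\|^2$, and the proof is complete.

In general we use the Sobolev inequality
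$\|g\|_{L^{d/(d-1)}}\leq\|\nabla g\|_{L^1}$, valid for $g\in W^{1,1}_0(\Omega)$
and all $d\geq1$ (with $L^\infty$ on the left if $d=1$). Approximating $u$ by
test functions, we see that $g:=w_n|u|^2$ lies in $W^{1,1}_0(\Omega)$ and that
$\nabla g=|u|^2\nabla w_n-2w_n\Im(\bar uPu)$. By \eqref{eq.gradw},
$\|\nabla g\|_{L^1}\leq\|u\|^2+2I_n$. H\"older's inequality on
$K_t:=K\cap\{h>t\}$ then gives
\[
  \int_Kw_n|u|^2\dx\leq e^t\|u\|^2+|K_t|^{1/d}\big(\|u\|^2+2I_n\big)\,.
\]
The measure $|K_t|$ tends to $0$ as $t\to\infty$, because $K$ is bounded and $h$
is finite. Fixing $t$ with $4C|K_t|^{1/d}\leq1$, we deduce from \eqref{eq.In}
that $(I_n)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $(\Lop-\lambda)^k\psi=0$ and put $u_j:=(\Lop-\lambda)^j\psi$, so that
$u_k=0$ and $u_0=\psi$. Apply Proposition~\ref{prop.decay} to
$(u,f)=(u_j,u_{j+1})$ for $j=k-1,\dots,0$ in turn. Each step provides the
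hypothesis of the next, and the last one is the claim.
\end{proof}

\end{document}
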